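\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[utf8]{inputenc}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\End}{\mathrm{End}}
\newcommand\eps\varepsilon
\newcommand\ph\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\title{Trinomials, supersingular primes and Riffaut's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bilu, Luca and Pizarro-Madariaga~\cite{BLP22} deduced from the GRH that no rational trinomial vanishes at a singular modulus of degree at least~$3$, as Riffaut had conjectured. We give a short proof which needs neither the GRH nor a computer.
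\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}

The $j$-invariants of elliptic curves with complex multiplication are known as \textit{singular moduli}. The \textit{discriminant} of a singular modulus is that of the endomorphism ring of the curve. The singular moduli of a given discriminant~$\Delta$ are algebraic integers making up one Galois orbit over~$\Q$, and the size of this orbit is the class number $h(\Delta)$; see \cite[\S\S11 and~13]{Co13}.

By a \textit{trinomial} we mean a polynomial ${t^m+At^n+B}$, where ${m>n>0}$ and ${B\ne0}$. Riffaut~\cite{Ri19} studied linear relations over~$\Q$ between~$1$,~$x^m$ and~$y^n$, for singular moduli~$x$ and~$y$. The case ${x=y}$ led him to the following question.

\begin{problem}
Does some trinomial in $\Q[t]$ vanish at a singular modulus of degree~$3$ or more?
\end{problem}

He expected that none does, and Bilu, Luca and Pizarro-Madariaga confirmed this under the Generalized Riemann Hypothesis \cite[Theorem~1.1]{BLP22}. We prove the same statement with no hypothesis.

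\begin{theorem}
\label{thmain}
No trinomial in $\Q[t]$ vanishes at a singular modulus of degree at least~$3$.
\end{theorem}

Following~\cite{BLP22}, say that~$\Delta$ is a \textit{trinomial discriminant} when ${h(\Delta)\ge3}$ and some trinomial in $\Q[t]$ vanishes at one singular modulus of discriminant~$\Delta$, hence at all of them. The theorem asserts that there is no such~$\Delta$. Thus it also contains the unconditional Theorems~1.2--1.4 of~\cite{BLP22}, which describe properties of trinomial discriminants.

The proof in~\cite{BLP22} compares the complex absolute values of the roots, and shows that small primes cannot split in $\Q(\sqrt\Delta)$ when~$\Delta$ is a large trinomial discriminant. A small split prime is then supplied by a computer sieve for ${10^5\le|\Delta|\le10^{11}}$, and, after a study of the factorization of~$\Delta$, by the GRH for larger~$|\Delta|$. The range ${|\Delta|\le10^5}$ and the~$25$ discriminants of class number~$3$ require separate computations.

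Our observation is that the trinomial itself supplies the split primes. For instance, there is only one supersingular invariant in characteristic~$7$. If~$7$ is inert and does not divide~$\Delta$, then all singular moduli of discriminant~$\Delta$ are congruent to~$6$ modulo~$7$. But a trinomial cannot have three roots that close to one another. The primes~$3$ and~$13$ behave similarly. With these three primes at hand, a crude comparison of absolute values is enough. Only $-108$ and $-243$ escape, and they yield to the same argument at the primes~$2$ and~$17$.

We know of no earlier unconditional proof. We use no $L$-functions (in particular, not the zero-free half-plane recently announced in~\cite{Op26}) and no classification of discriminants of small class number. The numerical work consists of a list of eleven integers, eight values of the exponential function and two cubic equations.

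The individual tools are not new. Suitable integers, and their use together with the complex inequality for roots, come from \cite[\S\S3--5]{BLP22}; we prove the little that we need. The $p$-adic bound is a version for trinomials of Lenstra's bound for the roots of a lacunary polynomial near~$1$, and we follow his method~\cite{Le99}; see also Avenda\~no and Krick~\cite{AK11}. Congruences for singular moduli at small inert primes go back to Berwick~\cite{Be28}, Deuring, and Gross and Zagier~\cite{GZ85}. Our contribution is to combine these congruences with Lenstra's bound.

\paragraph{Plan of the article.}
Section~\ref{sgen} lists the classical facts that we quote, and Section~\ref{ssuit} constructs some reduced forms. Section~\ref{sroots} contains one complex and one $p$-adic property of roots of trinomials. The $p$-adic one is applied in Section~\ref{sprimes}, and the complex one in Section~\ref{sgaps}. Theorem~\ref{thmain} is deduced in Section~\ref{sproof}.

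\subsection{Conventions}
A \textit{discriminant} is a negative integer ${\Delta\equiv0,1\bmod4}$. If~$d$ is odd and ${d^2\mid\Delta}$, then $\Delta/d^2$ is again a discriminant, so that ${|\Delta|\ge3d^2}$. For an odd prime~$p$ we write $(\Delta/p)$ for the Legendre symbol. For every prime~$p$ we fix one extension~$\nu_p$ of the $p$-adic valuation to~$\bar\Q$, with ${\nu_p(p)=1}$.

\section{Classical facts on singular moduli}
\label{sgen}

\paragraph{Reduced forms.}
Let~$T_\Delta$ be the set of reduced primitive forms of discriminant~$\Delta$. These are the integer triples $(a,b,c)$ with
$$
b^2-4ac=\Delta,\qquad \gcd(a,b,c)=1,\qquad |b|\le a\le c,
$$
and with ${b\ge0}$ whenever ${|b|=a}$ or ${a=c}$. Every primitive positive definite form of discriminant~$\Delta$ is equivalent to a reduced one. The map
$$
(a,b,c)\mapsto x=j\bigl((b+\sqrt\Delta)/2a\bigr)
$$
is a bijection from~$T_\Delta$ to the set of singular moduli of discriminant~$\Delta$; see \cite[\S\S2, 7, 11]{Co13}. By \cite[Lemma~1]{BMZ13}, we have
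\begin{equation}
\label{esize}
\bigl||x|-e^{\pi|\Delta|^{1/2}/a}\bigr|\le2079.
\end{equation}
Exactly one reduced form has ${a=1}$, and its singular modulus is called \textit{dominant}. Listing the reduced forms, one sees that
\begin{equation}
\label{esmallh}
h(\Delta)\le2\quad\text{if ${|\Delta|\le16}$ or ${|\Delta|\in\{27,48\}}$.}
\end{equation}

\paragraph{Ramification.}
Let~$x$ be a singular modulus of discriminant~$\Delta$. Then $\Q(\sqrt\Delta,x)$ is the ring class field of the order of discriminant~$\Delta$. Over $\Q(\sqrt\Delta)$ it ramifies only at primes dividing the conductor \cite[\S9.A and Theorem~11.1]{Co13}. Hence, for an odd prime~$p$,
\begin{align}
\label{eunram}
p\nmid\Delta&\ \Longrightarrow\ \text{$p$ is unramified in $\Q(x)$},\\
\label{ehalf}
p^2\nmid\Delta&\ \Longrightarrow\ \nu_p\bigl(\Q(x)^\times\bigr)\subset\tfrac12\Z.
\end{align}

\paragraph{Supersingular reduction.}
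Let~$p$ be an odd prime with ${p^2\nmid\Delta}$ and ${(\Delta/p)\ne1}$. Then~$p$ does not split in $\Q(\sqrt\Delta)$. In this situation \textit{Deuring's theorem} \cite[Chapter~13, Theorem~12]{La87} says that every singular modulus of discriminant~$\Delta$ reduces at~$\nu_p$ to a supersingular invariant. For the primes that we need, the complete lists of these invariants are as follows (they can be read off from \cite[Theorem~V.4.1]{Si09}):
\begin{equation}
\label{ess}
\begin{array}{c|cccc}
p&3&7&13&17\\
\hline
\text{supersingular invariants}&0&6&5&0,\,8
\end{array}
\end{equation}

\paragraph{Isogenies of degree~$2$ and~$3$.}
For the discriminants $-108$ and $-243$ we use Klein's parametrizations of $X_0(2)$ and $X_0(3)$; see \cite[\S3]{Ma09}. For every~$\tau$ in the upper half-plane there are ${u,w\in\C^\times}$ such that
\begin{align}
\label{etwo}
j(\tau)&=\frac{(u+16)^3}{u},& j(2\tau)&=\frac{(u+256)^3}{u^2},\\
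\label{ethree}
j(\tau)&=\frac{(w+27)(w+3)^3}{w},& j(3\tau)&=\frac{(w+27)(w+243)^3}{w^3}.
\end{align}

\section{Suitable primes and prime squares}
\label{ssuit}

As in~\cite{BLP22}, the first coefficients of the forms in~$T_\Delta$ are said to be \textit{suitable} for~$\Delta$.

\begin{proposition}
\label{psuit}
Let~$\Delta$ be a discriminant and~$p$ an odd prime.
\begin{enumerate}
\item
If ${p^2\nmid\Delta}$, ${(\Delta/p)\ne-1}$ and ${|\Delta|\ge4p^2}$, then~$p$ is suitable for~$\Delta$.
\item
If ${p^2\mid\Delta}$ and ${|\Delta|\ge4p^4}$, then~$p^2$ is suitable for~$\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
When ${|\Delta|\ge4a^2}$, a primitive form $(a,b,c)$ of discriminant~$\Delta$ with ${0\le b\le a}$ is reduced, because ${c\ge|\Delta|/4a\ge a}$. We exhibit such a form in each case.

In the first case choose ${b\in\{0,\ldots,p\}}$ with ${b^2\equiv\Delta\bmod p}$. Replacing~$b$ by ${p-b}$ if needed, we have ${b\equiv\Delta\bmod2}$. The form ${\bigl(p,b,(b^2-\Delta)/4p\bigr)}$ is then integral, and it is primitive since ${p^2\nmid\Delta}$.

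In the second case write ${\Delta=p^2\Delta'}$, and let ${\eps\in\{0,1\}}$ have the parity of~$\Delta'$. The integers ${c=(b^2-\Delta')/4}$ given by ${b=\eps}$ and ${b=\eps+2}$ differ by~$1$ or~$2$, so one of them is prime to~$p$. For this choice the form ${(p^2,pb,c)}$ is primitive, and ${0\le pb\le3p\le p^2}$.
\end{proof}

\section{Roots of trinomials}
\label{sroots}

\subsection{Complex roots}

The next statement is a weak form of \cite[Proposition~4.1]{BLP22}, with the same proof.

\begin{proposition}
\label{pcomplex}
If a trinomial has complex roots $x_0,x_1,x_2$ with ${|x_0|\ge|x_1|\ge|x_2|}$, then
$$
|x_1|-|x_2|\le4|x_1|^2/|x_0|.
$$
\end{proposition}

\begin{proof}
Eliminating~$A$ and~$B$ from the three equations ${x_i^m+Ax_i^n+B=0}$ gives
$$
x_0^m(x_1^n-x_2^n)=x_0^n(x_1^m-x_2^m)-x_1^mx_2^n+x_1^nx_2^m.
$$
The right-hand side has absolute value at most ${4|x_0|^n|x_1|^m}$. The roots are non-zero, and therefore
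$$
1-|x_2/x_1|\le1-|x_2/x_1|^n\le4|x_1/x_0|^{m-n}\le4|x_1/x_0|.
$$
It remains to multiply by~$|x_1|$.
\end{proof}

\subsection{$p$-adic roots}

A real trinomial has at most two positive roots. Here is a $p$-adic analogue, after Lenstra~\cite{Le99}.

\begin{proposition}
\label{ppadic}
Let~$p$ be a prime and ${\gamma\in\Q^\times}$. A trinomial ${f\in\Q[t]}$ has at most two roots ${x\in\bar\Q}$ satisfying
\begin{equation}
\label{edisc}
\nu_p(x/\gamma-1)>\frac2{p-1}.
\end{equation}
\end{proposition}

\begin{proof}
Write ${f(t)=t^m+At^n+B}$ and ${g(t)=f(\gamma(1+t))=\sum_ka_kt^k}$. For ${k\ge1}$ we have
$$
k!\,a_k=\gamma^mP_k(m)+A\gamma^nP_k(n),\qquad P_k(T)=T(T-1)\cdots(T-k+1).
$$
Divide~$P_k$ by the monic polynomial ${T(T-m)(T-n)}$ in $\Z[T]$. The remainder has degree at most~$2$ and vanishes at~$0$, so it equals ${r_kP_1+s_kP_2}$ with ${r_k,s_k\in\Z}$. It agrees with~$P_k$ at~$m$ and at~$n$, whence
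$$
k!\,a_k=r_ka_1+2s_ka_2.
$$
Since ${a_m\ne0}$, this shows in particular that~$a_1$ and~$a_2$ are not both zero.

Let ${\mu>2/(p-1)}$. For ${k\ge3}$ we have ${\nu_p(k!)\le(k-1)/(p-1)<(k-2)\mu}$, and so
$$
\nu_p(a_k)+k\mu>\min\{\nu_p(a_1),\nu_p(a_2)\}+2\mu\ge\min_{i=1,2}\bigl(\nu_p(a_i)+i\mu\bigr).
$$
By the theory of Newton polygons, the number of roots of~$g$ of valuation at least~$\mu$ is the largest~$k$ at which ${\nu_p(a_k)+k\mu}$ is minimal. This number is therefore at most~$2$. As this holds for every ${\mu>2/(p-1)}$, the proposition follows.
\end{proof}

\begin{corollary}
\label{ccluster}
Suppose that, for some prime~$p$ and some ${\gamma\in\Q^\times}$, all singular moduli of discriminant~$\Delta$ satisfy~\eqref{edisc}. Then~$\Delta$ is not trinomial. \qed
\end{corollary}

\section{Trinomial discriminants at small primes}
\label{sprimes}

In this section we apply Corollary~\ref{ccluster} three times.

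\subsection{The primes~$7$ and~$13$}

\begin{proposition}
\label{pseven}
Every trinomial discriminant~$\Delta$ has the following property:
\begin{equation}
\label{esplit}
\text{for each ${p\in\{7,13\}}$, either ${(\Delta/p)=1}$ or ${p^2\mid\Delta}$.}
\end{equation}
\end{proposition}

\begin{proof}
Suppose that this fails at~$p$. Put ${\gamma=6}$ if ${p=7}$, and ${\gamma=5}$ if ${p=13}$. By Deuring's theorem and~\eqref{ess}, every singular modulus~$x$ of discriminant~$\Delta$ satisfies ${\nu_p(x/\gamma-1)>0}$. By~\eqref{ehalf} this valuation is at least~$1/2$, which exceeds ${2/(p-1)}$. This contradicts Corollary~\ref{ccluster}.
\end{proof}

\subsection{The prime~$3$}

\begin{proposition}
\label{pthree}
Every trinomial discriminant~$\Delta$ satisfies ${(\Delta/3)\ne-1}$.
\end{proposition}

Here the supersingular invariant is~$0$, so a finer congruence is needed. It is one of Berwick's congruences (see~\cite{Be28,GZ85}); we include a proof that covers non-maximal orders.

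\begin{lemma}
\label{lberwick}
Let~$x$ be a singular modulus of discriminant~$\Delta$, where ${(\Delta/3)=-1}$ and ${|\Delta|>16}$. Then ${\nu_3(x-1728)\ge6}$.
\end{lemma}

\begin{proof}
Take an elliptic curve ${E\colon Y^2=(X-e_1)(X-e_2)(X-e_3)}$ defined over $\Q(x)$, with ${j(E)=x}$ and ${e_i\in\bar\Q}$. We first show that the~$e_i$ lie in a field unramified at~$3$.

Let ${\OO=\End(E)}$. Let ${\ph_i\colon E\to E_i}$ be the isogeny of degree~$2$ killing $(e_i,0)$, and put ${y_i=j(E_i)}$. The ring $\End(E_i)$ contains ${\Z+\ph_i\OO\hat\ph_i\cong\Z+2\OO}$, so~$y_i$ is a singular modulus whose discriminant divides~$4\Delta$. By~\eqref{eunram}, the prime~$3$ is unramified in ${M=\Q(x,y_1,y_2,y_3)}$.

The~$y_i$ are distinct. Indeed, if, say, ${y_1=y_2}$, then we may identify~$E_1$ with~$E_2$ over~$\bar\Q$, and ${\hat\ph_2\ph_1\in\OO}$ has norm~$4$. The elements of ${\OO\smallsetminus\Z}$ have norm at least ${|\Delta|/4>4}$. Hence ${\hat\ph_2\ph_1=\pm2}$ and ${\ph_1=\pm\ph_2}$, although the kernels are different. Now every automorphism of~$\bar\Q$ over $\Q(x)$ permutes the~$e_i$ in the same way as the~$y_i$, and so ${e_1,e_2,e_3\in M}$.

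The Legendre parameter ${\lambda=(e_3-e_1)/(e_2-e_1)\in M}$ satisfies
\begin{equation}
\label{elegendre}
64(\lambda+1)^2(\lambda-2)^2(2\lambda-1)^2=(x-1728)\lambda^2(\lambda-1)^2.
\end{equation}
Deuring's theorem gives ${\nu_3(x-1728)>0}$. Thus~\eqref{elegendre} is an equation of degree~$6$ for~$\lambda$ which reduces at~$\nu_3$ to ${(\lambda+1)^6=0}$. Hence ${\nu_3(\lambda+1)>0}$, and then ${\nu_3(\lambda+1)\ge1}$, because~$M$ is unramified at~$3$. It follows that each of ${\lambda+1}$, ${\lambda-2}$, ${2\lambda-1}$ has valuation at least~$1$, while ${\lambda(\lambda-1)}$ has valuation~$0$. The lemma now follows from~\eqref{elegendre}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pthree}]
We have ${|\Delta|>16}$ by~\eqref{esmallh}. If ${(\Delta/3)=-1}$, then Lemma~\ref{lberwick} gives ${\nu_3(x/1728-1)\ge3>1}$ for all singular moduli~$x$ of discriminant~$\Delta$. This contradicts Corollary~\ref{ccluster}.
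\end{proof}

\subsection{Two special discriminants}

\begin{proposition}
\label{pspecial}
The discriminants $-108$ and $-243$ are not trinomial.
\end{proposition}

\begin{proof}
Let ${\tau=(1+\sqrt{-27})/2}$, so that ${j(\tau)=-12288000}$; see \cite[\S12.C]{Co13}. The singular moduli $j(2\tau)$ and $j(3\tau)$ have discriminants $-108$ and $-243$, respectively.

Substitute ${u=-16(1+s)}$ in~\eqref{etwo} and take conjugates over~$\Q$. We find that every singular modulus of discriminant $-108$ can be written as
$$
x=54000\,\frac{(1-s/15)^3}{(1+s)^2},\qquad\text{where}\quad s^3+48000s+48000=0.
$$
Since ${48000=2^7\cdot375}$, we have ${\nu_2(s)=7/3}$. Hence ${\nu_2(x/54000-1)\ge7/3>2}$, and Corollary~\ref{ccluster} applies with ${p=2}$.

Next, the first equation of~\eqref{ethree} factors as
$$
(w+243)\,G(w)=0,\qquad G(t)=t^3-207t^2+50571t+3.
$$
Here ${w\ne-243}$, because ${j(3\tau)\ne0}$. So every singular modulus of discriminant $-243$ can be written as
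$$
x=\frac{(w+27)(w+243)^3}{w^3},\qquad\text{where}\quad G(w)=0.
$$
The values of~$G$ at $0,-27,-243$ are congruent to $3,1,10$ modulo~$17$. Hence ${w}$, ${w+27}$ and ${w+243}$ are units at~$\nu_{17}$, and so is~$x$. As ${(-243/17)=-1}$, Deuring's theorem and~\eqref{ess} show that~$x$ reduces to~$8$. By~\eqref{eunram} we have ${\nu_{17}(x/8-1)\ge1}$, and Corollary~\ref{ccluster} applies with ${p=17}$.
\end{proof}

\section{Incompatible suitable integers}
\label{sgaps}

We now turn to complex absolute values, in the manner of \cite[\S5]{BLP22}.

\begin{proposition}
\label{pgaps}
Let~$\Delta$ be a trinomial discriminant.
\begin{enumerate}
\item
\label{ithree}
If ${|\Delta|\ge68}$ and~$3$ is suitable, then the only suitable integers are~$1$ and~$3$.
\item
\label{iseven}
If ${|\Delta|\ge360}$ and~$9$ is suitable, then~$7$ is not suitable.
\item
\label{ithirteen}
If ${|\Delta|\ge1323}$ and~$9$ is suitable, then no integer ${a\ge13}$ is suitable.
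\end{enumerate}
\end{proposition}

\begin{proof}
Put ${R=e^{\pi|\Delta|^{1/2}}}$. In all three cases ${|\Delta|\ge68}$, so that ${R^{1/2}>400000}$. By~\eqref{esize}, the dominant singular modulus has absolute value at least $0.99R$, and the others at most $1.01R^{1/2}$. By Proposition~\ref{pcomplex}, the absolute values of any two non-dominant singular moduli differ by at most ${4\cdot1.01^2/0.99<5}$. Applying~\eqref{esize} again, we find that suitable integers ${a'>a>1}$ must satisfy
\begin{equation}
\label{egap}
R^{1/a}-R^{1/a'}<5+2\cdot2079=4163.
\end{equation}
The left-hand side equals ${R^{1/a'}(R^{1/a-1/a'}-1)}$, so it increases with~$|\Delta|$. It clearly increases with~$a'$ as well. It is therefore enough to see that~\eqref{egap} fails in each row of the following table:
$$
\begin{array}{r|rr|rr}
|\Delta|&a&a'&R^{1/a}&R^{1/a'}\\
\hline
68&2&3&>400000&<5700\\
68&3&4&>5600&<700\\
360&7&9&>4980&<760\\
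1323&9&13&>300000&<6600
\end{array}
$$
The first two rows give item~\ref{ithree}, and the last two give items~\ref{iseven} and~\ref{ithirteen}.
\end{proof}

\section{Proof of Theorem~\ref{thmain}}
\label{sproof}

We first list the discriminants with ${|\Delta|\le108}$ that have property~\eqref{esplit}. None is divisible by~$7^2$ or~$13^2$, since ${108<3\cdot7^2}$. Together with ${\Delta\equiv0,1\bmod4}$, the property therefore means that
$$
|\Delta|\equiv3,12,19,20,24,27\bmod28,\qquad|\Delta|\equiv\pm1,\pm3,\pm4\bmod13.
$$
The values of~$|\Delta|$ up to~$108$ satisfying both conditions are
\begin{equation}
\label{elist}
3,\ 12,\ 27,\ 40,\ 48,\ 55,\ 68,\ 75,\ 87,\ 103,\ 108.
\end{equation}

Suppose now that~$\Delta$ is a trinomial discriminant. By Propositions~\ref{pseven} and~\ref{pthree}, it has property~\eqref{esplit} and ${(\Delta/3)\ne-1}$.

\subsection{The case ${9\nmid\Delta}$}

Among the entries of~\eqref{elist}, the values $3,12,27,48$ are excluded by~\eqref{esmallh}, and $40,55$ give ${(\Delta/3)=-1}$. Hence ${|\Delta|\ge68}$. By Proposition~\ref{psuit} the integer~$3$ is suitable, and by Proposition~\ref{pgaps} the only suitable integers are~$1$ and~$3$.

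Since ${h(\Delta)\ge3}$, there are at least two reduced forms $(3,b,c)$. If~$3$ divided~$\Delta$, there would be only one, as ${b\in\{0,3\}}$ would be determined by its parity. Thus ${\Delta\equiv1\bmod3}$.

It follows that~$\Delta$ is a square modulo~$36$, so there is a form of discriminant~$\Delta$ with first coefficient~$9$. This form is primitive, because ${3\nmid\Delta}$. Hence it is equivalent to a reduced form $(a,b,c)$, where ${a\in\{1,3\}}$, and ${9=ar^2+brs+cs^2}$ for some coprime integers~$r$ and~$s$. We have ${s\ne0}$, since ${a\ne9}$. Consequently
$$
|\Delta|\le(2ar+bs)^2+|\Delta|s^2=36a\le108.
$$
The only entry of~\eqref{elist} with ${\Delta\equiv1\bmod3}$ is~$68$. But ${(2,2,9)\in T_{-68}}$, so that~$2$ is suitable for $-68$. This is a contradiction.

\subsection{The case ${9\mid\Delta}$}

The discriminant $\Delta/9$ also has property~\eqref{esplit}. If ${|\Delta|<360}$, then~\eqref{elist} gives ${|\Delta|\in\{27,108,243\}}$, which is excluded by~\eqref{esmallh} and Proposition~\ref{pspecial}. Hence ${|\Delta|\ge360}$, and~$9$ is suitable by Proposition~\ref{psuit}.

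By Proposition~\ref{pgaps}, the integer~$7$ is not suitable. Proposition~\ref{psuit} then shows that ${(\Delta/7)\ne1}$, and~\eqref{esplit} gives ${7^2\mid\Delta}$. In particular, ${|\Delta|\ge3\cdot21^2=1323}$.

Finally, we use~\eqref{esplit} at~$13$, together with Proposition~\ref{psuit}. If ${(\Delta/13)=1}$, then~$13$ is suitable. If ${13^2\mid\Delta}$, then ${|\Delta|\ge21^2\cdot13^2>4\cdot7^4}$, and~$49$ is suitable. Either conclusion contradicts item~\ref{ithirteen} of Proposition~\ref{pgaps}.

\bigskip

Hence there are no trinomial discriminants, which is Theorem~\ref{thmain}. \qed

\end{document}
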